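\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\dv{\mathop{\rm div}\nolimits}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\cG{\mathcal G}
\def\cB{\mathcal B}
\def\px{\langle x\rangle}
\def\py{\langle y\rangle}
\def\pz{\langle z\rangle}
\def\pxi{\langle \xi\rangle}
\def\pd{\langle D\rangle}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\title[Schr\"odinger-type equations by a transport estimate]{Schr\"odinger-type equations in Gelfand-Shilov spaces by a transport estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

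\begin{document}

\begin{abstract}
Ascanelli and Cappiello stated an energy estimate, with loss of decay and no loss of regularity, for Schr\"odinger-type equations with complex lower order terms. We give an elementary proof which needs no pseudodifferential calculus. A compactly supported window turns the equation into a transport equation on phase space, and one explicit scalar weight controls the remainder. The original statement is false for some values of the parameters, in particular when the data are not required to decay exponentially. We prove it for all the values for which it is true, with the optimal loss, and give counterexamples for all the others.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
Pu(t,x)=f(t,x), & (t,x)\in[0,T]\times\R^n,\\
u(0,x)=g(x), & x\in\R^n,
\end{cases}
\end{equation}
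for the operator
\begin{equation}\label{P}
P=\partial_t-i\Delta_x+a(t,x)\cdot\nabla_x+b(t,x)=\partial_t+Q(t).
\end{equation}
The coefficients $a=(a_1,\dots,a_n)$ and $b$ are complex valued and continuous in $t$. With $\px=(1+|x|^2)^{1/2}$, we assume that for all $\beta\in\N^n$
\begin{equation}\label{hyp}
\begin{split}
|\partial_x^\beta \Im a(t,x)|&\le C^{|\beta|+1}\beta!^{s_0}\px^{-\sigma-|\beta|},\\
|\partial_x^\beta \Re a(t,x)|+|\partial_x^\beta b(t,x)|&\le C^{|\beta|+1}\beta!^{s_0}\px^{1-\sigma-|\beta|}.
\end{split}
\end{equation}
Throughout, $\sigma,s_0$ and two further indices $s,\theta$ are fixed and satisfy
\begin{equation}\label{ind}
0<\sigma<1,\qquad 1<s_0<s<\frac1{1-\sigma},\qquad \theta>s_0.
\end{equation}

When $\Im a$ decays this slowly, \eqref{CP} is in general ill posed in $L^2$ and in $H^\infty$, see \cite{I,M}. For bounded coefficients, Kajitani and Baba \cite{KB} solved it in Gevrey classes with a loss of regularity. Ascanelli and Cappiello \cite{AC} proposed to lose decay at infinity instead. Their proof conjugates $P$ by a pseudodifferential operator of infinite order. It requires a calculus for such operators, Gevrey estimates of all orders for a weight built on two regions of phase space, the inversion of the conjugating operator, and the sharp G{\aa}rding inequality. Related results appear in \cite{AAC,ACR}. For bounded coefficients and $\theta<s$, Arias Junior \cite{A} deduced well posedness in Gelfand-Shilov spaces from the theorem of \cite{KB}; see \cite{CM} for equations of higher order. That reduction inherits the loss of regularity of \cite{KB}, so it does not yield the estimate of \cite{AC}.

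To state the results we need some spaces. Let $\cG=\mathcal S^{s_0}_{s_0}(\R^n)$ be the inductive limit, as $A\to\infty$, of the Banach spaces with norms
\begin{equation}\label{GS}
\sup_{\beta\in\N^n,\,y\in\R^n}A^{-|\beta|}\beta!^{-s_0}e^{|y|^{1/s_0}/A}|\partial^\beta v(y)|,
\end{equation}
and let $\cG'$ be its dual. For $m,\rho\in\R^2$ put
$$
H^m_\rho=H^m_{\rho,s,\theta}(\R^n)=\left\{u\in\cG':\ \px^{m_2}\pd^{m_1}e^{\rho_2\px^{1/s}}e^{\rho_1\pd^{1/\theta}}u\in L^2\right\},
$$
with the natural norm, and
$$
\widetilde{\mathcal S}^\theta_s=\bigcup_{\rho_1>0,\,\rho_2\in\R}H^m_\rho,\qquad
\widetilde\Sigma^\theta_s=\bigcap_{\rho_1>0,\,\rho_2\in\R}H^m_\rho .
$$
The definition in \cite{AC} has $\mathscr S'$ in place of $\cG'$, which makes no difference if $\rho_1,\rho_2\ge0$. For negative indices the spaces are used there as Hilbert spaces containing functions of exponential growth, and this requires ultradistributions. A solution of \eqref{CP} is understood to satisfy $u(t)=g+\int_0^t(f-Qu)\,d\tau$ weakly in $\cG'$.

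Fix $m\in\R^2$. We say that \eqref{CP} is \emph{solvable from $\rho$ to $\rho'$} if for all $g\in H^m_\rho$ and $f\in C([0,T];H^m_\rho)$ it has exactly one solution $u\in C([0,T];H^m_{\rho'})$, and
\begin{equation}\label{enest}
\|u(t)\|^2_{H^m_{\rho'}}\le C\left(\|g\|^2_{H^m_\rho}+\int_0^t\|f(\tau)\|^2_{H^m_\rho}\,d\tau\right),\qquad t\in[0,T],
\end{equation}
with $C$ independent of the data. Theorem 1.1 of \cite{AC} asserts that, for every $\rho\in\R^2$, the problem is solvable from $\rho$ to $(\rho_1,\rho_2-\bar\delta)$ for some $\bar\delta=\bar\delta(s,\rho_2)>0$. It also asserts well posedness in $\widetilde{\mathcal S}^\theta_s$ and in $\widetilde\Sigma^\theta_s$. \emph{In this generality all three assertions are false.} The next two theorems give the exact range of each.

\begin{Th}\label{main}
Assume \eqref{hyp} and \eqref{ind}, and let $m\in\R^2$.
\begin{itemize}
\item[(i)] If $\rho_1\in\R$ and $\rho_2>0$, then \eqref{CP} is solvable from $\rho$ to $(\rho_1,\rho_2-\bar\delta)$ for every $\bar\delta>\rho_2$.
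\item[(ii)] If $\theta<s$, then \eqref{CP} is solvable from $\rho$ to $(\rho_1-\varepsilon,\rho_2-\varepsilon)$ for all $\rho\in\R^2$ and $\varepsilon>0$. Hence it is well posed in $\widetilde{\mathcal S}^\theta_s$.
\item[(iii)] If $\theta\le s$, then for every $\rho'\in\R^2$ there is $\rho\in\R^2$ such that \eqref{CP} is solvable from $\rho$ to $\rho'$. Hence it is well posed in $\widetilde\Sigma^\theta_s$.
\end{itemize}
\end{Th}

\begin{Th}\label{sharp}
Assume \eqref{ind}, and let $T>0$, $m,\rho\in\R^2$ and $f=0$.
\begin{itemize}
\item[(i)] If $\rho_2\le0$, there are $P$ satisfying \eqref{hyp} and $g\in H^m_\rho$ such that \eqref{CP} has no solution in $C([0,T];H^m_{(\rho_1,\rho_2-\bar\delta)})$ for any $\bar\delta$. For $\rho_2<0$ one can take $P=\partial_t-i\Delta$. If $\rho_2>0$, there are such $P$ and $g$ for which every $\bar\delta\le\rho_2$ fails.
\item[(ii)] If $\theta\ge s$, the problem for $\partial_t-i\Delta$ is not well posed in $\widetilde{\mathcal S}^\theta_s$.
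\item[(iii)] If $\theta>s$, the problem for $\partial_t-i\Delta$ is not well posed in $\widetilde\Sigma^\theta_s$.
\end{itemize}
\end{Th}

\begin{Rem}
We multiply the short-time Fourier transform of $u$ by a scalar function $e^{\Lambda(t,x,\xi)}$. There is no operator to invert, and only first derivatives of $\Lambda$ occur. The difficulty is that $\Lambda$ must vary fast enough in $x$ to absorb a remainder, whose weighted norm could in turn grow with $\nabla_x\Lambda$. We arrange that the only unbounded remainder is dominated by a convolution \emph{in $\xi$ alone}, so that its norm does not depend on how $\Lambda$ varies in $x$. Besides textbook analysis, we use only two classical properties of $\cG$, recalled in Section \ref{sec2}.
\end{Rem}

\begin{Rem}
Several ingredients are borrowed. Weights monotone along the free flow come from \cite{D,KB}, and the use of a large parameter $h$ follows \cite{KB,AC}. The reduction to a transport equation by wave packets is used by Kato, Kobayashi and Ito \cite{KKI}, and by Kato and Muramatsu \cite{KM} for real sublinear vector potentials. Exponential weights on the side of the FBI transform are used to prove microlocal smoothing by Martinez, Nakamura and Sordoni \cite{MNS} and by Mizuhara \cite{Mi}. The latter treats coefficients like ours, by almost analytic extensions and the Weyl calculus. The analogue of Theorem \ref{sharp}(iii) for $\mathcal S^\theta_s$ is in \cite{A}.
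\end{Rem}

Section \ref{sec2} describes the spaces $H^m_\rho$ on phase space. In Section \ref{sec3} we transform the equation and write down the weight. Theorem \ref{main} is proved in Section \ref{sec4}, and Section \ref{sec5} contains the examples which give Theorem \ref{sharp}.

\section{Function spaces and the short-time Fourier transform}\label{sec2}

The material of this section belongs to the theory of modulation spaces, cf. \cite{G,GZ}. We include the proofs, since the dependence of the constants matters. We write $\|\cdot\|$ for $L^2$ norms and $(u,v)$ for the extension of $\int u\bar v$ to $\cG'\times\cG$. A family in $\cG$ is called \emph{bounded} if it is bounded in one of the norms \eqref{GS}. We take two facts from \cite{GS}. Since $s_0>1$, the space $\cG$ contains compactly supported cut-off functions. The Fourier transform is an automorphism of $\cG$ which preserves bounded families.

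\subsection{The transform}
Fix a real $\varphi\in\cG$, supported in the unit ball, with $\|\varphi\|^2=(2\pi)^{-n}$. For $z=(x,\xi)\in\R^{2n}$ let $\pi(z)v(y)=e^{i\xi\cdot(y-x)}v(y-x)$. For $u\in\cG'$ and $\psi\in\cG$ define the smooth function
$$
W_\psi u(z)=(u,\pi(z)\bar\psi)=\int e^{-iy\cdot\xi}\psi(y)u(x+y)\,dy,\qquad W=W_\varphi .
$$
By Plancherel's theorem $W$ is an isometry of $L^2(\R^n)$ into $L^2(\R^{2n})$. The definition also gives
\begin{equation}\label{der}
W_\psi\nabla u=\nabla_xW_\psi u=i\xi\, W_\psi u-W_{\nabla\psi}u,\qquad |W\pi(z)v|=|Wv(\cdot-z)|.
\end{equation}

We denote by $E$ any function of the form $Ce^{-c|\cdot|^{1/s_0}}$ with $C,c>0$. Let $v$ range in a bounded family. By the Leibniz formula, for small $c>0$ the functions $e^{c|x|^{1/s_0}}\varphi\, v(x+\cdot)$, $x\in\R^n$, form a bounded family too. Taking Fourier transforms, we find one $E$ such that for all these $v$
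\begin{equation}\label{decay}
|Wv(z)|\le E(z).
\end{equation}
Fourier inversion in $\xi$, followed by integration in $x$, gives $v=\int Wv(z)\,\pi(z)\varphi\,dz$. This integral converges in $\cG$. Indeed, for every $\varepsilon>0$ the family $e^{-\varepsilon|z|^{1/s_0}}\pi(z)\varphi$ is bounded, because $|\xi|^k\le C_\varepsilon^kk!^{s_0}e^{\varepsilon|\xi|^{1/s_0}/2}$. Therefore
\begin{equation}\label{moyal}
(u,v)=\int Wu\,\overline{Wv}\,dz,\qquad u\in\cG',\ v\in\cG .
\end{equation}

\subsection{Weighted spaces}
Fix $\kappa$ with $\max\{1/s,1/\theta\}<\kappa<1/s_0$. Note that $\kappa>1-\sigma$.

\begin{Def}
A \emph{weight} is a real function $\Psi\in C^1(\R^{2n})$ with bounded gradient such that
$$
[\Psi]=\sup_{z\ne z'}\frac{|\Psi(z)-\Psi(z')|}{|z-z'|^\kappa}<\infty .
$$
We write $[\Psi]_\xi$ for the same supremum over pairs $z,z'$ with equal $x$-components. We set
$$
L^2_\Psi=e^{-\Psi}L^2(\R^{2n}),\qquad \|u\|_\Psi=\|e^\Psi Wu\|,\qquad X_\Psi=\{u\in\cG':\|u\|_\Psi<\infty\}.
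$$
\end{Def}

Integration along a segment shows that, for $0<\alpha<1$,
\begin{equation}\label{holder}
|\nabla F(y)|\le K\py^{\alpha-1}\ \text{ for all }y\quad\Longrightarrow\quad |F(y)-F(y')|\le 2K\alpha^{-1}|y-y'|^\alpha .
\end{equation}
Hence the logarithms of $\px,\pxi,\pz$, and their powers with exponent in $(0,\kappa]$, are weights. We abbreviate $Y_\ell=X_{\ell\pz^\kappa}$ for $\ell\in\R$. For every weight $\Psi$ we have $Y_\ell\subset X_\Psi\subset Y_{-\ell}$ when $\ell$ is large.

\begin{Lemma}\label{window}
Let $\cB\subset\cG$ be bounded and let $\Psi$ be a weight. Then
\begin{align}
\Big\|e^\Psi\sup_{\psi\in\cB}|W_\psi u|\Big\|&\le C\|u\|_\Psi,\label{w1}\\
\Big\|e^\Psi\sup_{\mu\in\cB}|W_{\mu\varphi} u|\Big\|&\le C'\|u\|_\Psi.\label{w2}
\end{align}
The constant $C$ depends on $\Psi$ only through an upper bound for $[\Psi]$, and $C'$ only through an upper bound for $[\Psi]_\xi$.
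\end{Lemma}

\begin{proof}
Take $v=\pi(z)\bar\psi$ in \eqref{moyal}. By \eqref{der} and \eqref{decay} we get $|W_\psi u|\le E*|Wu|$, and so
$$
e^\Psi|W_\psi u|\le\big(Ee^{[\Psi]|\cdot|^\kappa}\big)*\big(e^\Psi|Wu|\big).
$$
The kernel is integrable since $\kappa<1/s_0$, and Young's inequality gives \eqref{w1}. Next, Fourier inversion for $\mu$ yields
$$
W_{\mu\varphi}u(x,\xi)=(2\pi)^{-n}\int\hat\mu(\eta)\,Wu(x,\xi-\eta)\,d\eta,
$$
and $|\hat\mu|\le E$ uniformly on $\cB$. The same argument in the variable $\xi$, for fixed $x$, gives \eqref{w2}.
\end{proof}

For $F\in L^2_\Psi$ define $W^*F\in\cG'$ by $(W^*F,v)=\int F\,\overline{Wv}\,dz$. Taking $v=\pi(z)\varphi$ gives $|WW^*F|\le E*|F|$. So $W^*:L^2_\Psi\to X_\Psi$ is bounded, and $W^*W=I$ by \eqref{moyal}. It follows that $X_\Psi$ is complete: if $Wu_k\to F$ in $L^2_\Psi$, then $u_k\to W^*F$ in $X_\Psi$. It also follows that the operators
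\begin{equation}\label{J}
J_ku=W^*\big(\mathbf 1_{\{|z|\le k\}}Wu\big)
\end{equation}
map $X_\Psi$ continuously into every $Y_\ell$, are uniformly bounded on $X_\Psi$, and tend strongly to the identity there.

\begin{Lemma}\label{lift}
Let $q(y)=\py^ke^{c\py^\alpha}$ with $k,c\in\R$ and $0<\alpha\le\kappa$. For every weight $\Psi$ the maps
$$
q(x):X_{\Psi+\log q(x)}\to X_\Psi,\qquad q(D):X_{\Psi+\log q(\xi)}\to X_\Psi
$$
are isomorphisms. Consequently $H^m_\rho=X_{\omega_\rho}$ with equivalent norms, where
$$
\omega_\rho(x,\xi)=\rho_1\pxi^{1/\theta}+\rho_2\px^{1/s}+m_1\log\pxi+m_2\log\px .
$$
\end{Lemma}

\begin{proof}
The function $\log q$ is holomorphic with bounded gradient for $|\Im y|<1/2$. Cauchy's inequalities and \eqref{holder} then give
$$
|\partial^\beta q(x\pm y)|\le C^{|\beta|+1}\beta!\,q(x)\,e^{C|y|^\kappa}.
$$
Thus $q(x)$ and $q(D)$ act on $\cG$ and on $\cG'$, and the windows $\psi_x$, $\vartheta_\xi$ defined by
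$$
\psi_x(y)=\frac{q(x+y)}{q(x)}\,\varphi(y),\qquad \hat\vartheta_\xi(\eta)=\frac{q(\xi-\eta)}{q(\xi)}\,\hat\varphi(\eta)
$$
form a bounded family. Clearly $W(qu)(z)=q(x)W_{\psi_x}u(z)$. Since $W_\psi u(\cdot,\xi)=\hat\psi(\xi-D)u$, we also have $W(q(D)u)(z)=q(\xi)W_{\vartheta_\xi}u(z)$. By \eqref{w1} both maps are bounded, and replacing $q$ by $1/q$ gives their inverses. Finally $X_0=L^2$ by \eqref{moyal} and the isometry property. Applying the four factors in the definition of $H^m_\rho$ one at a time proves the last assertion.
\end{proof}

\section{Change of variable}\label{sec3}

The new unknown will be $e^\Lambda Wu$. We first compute the effect of $W$. Put
$$
p(z)=\px^{-\sigma}\pz .
$$

\begin{Lemma}\label{transport}
There is a bounded family $\cB\subset\cG$ such that, for all $u\in\cG'$,
\begin{equation}\label{WQ}
WQ(t)u=\big((2\xi+\Re a(t,x))\cdot\nabla_x-i|\xi|^2\big)Wu+p\,W_{\mu\varphi}u+W_\psi u
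\end{equation}
at each point $z$, where $\mu,\psi\in\cB$ depend only on $(t,z)$. Moreover, the operators $Q(t):Y_\ell\to Y_{\ell-1}$ are uniformly bounded and strongly continuous in $t$, for every $\ell\in\R$.
\end{Lemma}

\begin{proof}
By \eqref{der},
$$
W\Delta u=-|\xi|^2Wu-2i\xi\cdot W_{\nabla\varphi}u+W_{\Delta\varphi}u
=(|\xi|^2+2i\xi\cdot\nabla_x)Wu+W_{\Delta\varphi}u.
$$
Fix $(t,z)$ and set $\tilde a(y)=a(t,x+y)-\Re a(t,x)$ and $\tilde b(y)=b(t,x+y)$. Again by \eqref{der}, at the point $z$,
$$
W(a\cdot\nabla u+bu)=\Re a(t,x)\cdot\nabla_xWu+W_{(i\xi\cdot\tilde a+\tilde b)\varphi}u-W_{\dv(\tilde a\varphi)}u .
$$
Let $\chi\in\cG$ have compact support and equal $1$ on the unit ball. Then \eqref{WQ} holds with
$$
\mu=p(z)^{-1}(i\xi\cdot\tilde a+\tilde b)\chi,\qquad \psi=-i\Delta\varphi-\dv(\tilde a\varphi).
$$
On the support of $\chi$, \eqref{hyp} and the mean value theorem for $\Re a$ give
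$$
|\partial^\beta\tilde a|\le C^{|\beta|+1}\beta!^{s_0}\px^{-\sigma},\qquad
|\partial^\beta\tilde b|\le C^{|\beta|+1}\beta!^{s_0}\px^{1-\sigma}.
$$
So $\mu$ and $\psi$ range in a bounded family.

By \eqref{WQ} and \eqref{der}, $|WQ(t)u|\le C\pz^2\sup_{\psi\in\cB'}|W_\psi u|$ for a bounded family $\cB'$ independent of $t$. With \eqref{w1} this gives the uniform bound from $Y_\ell$ to $Y_{\ell-1}$. By \eqref{hyp} and the Arzel\`a-Ascoli theorem, each $x$-derivative of $a,b$ is continuous in $t$, locally uniformly in $x$. Hence, for fixed $z$, the function $Q(t)^*\pi(z)\varphi$ is continuous in $t$ in the norm \eqref{GS} with $A$ large. So $WQ(t)u(z)$ is continuous in $t$, and dominated convergence gives the strong continuity.
\end{proof}

By Lemma \ref{window} the last term in \eqref{WQ} is bounded and the previous one has size $p$. To absorb it we need a function which grows at rate $p$ along the free flow and varies slowly in $\xi$. Let
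$$
L=\partial_t+2\xi\cdot\nabla_x,\qquad z^t=(x-2t\xi,\xi),\qquad \pz_h=(h^2+|z|^2)^{1/2},\qquad B=1+2T .
$$
Then $L$ annihilates every function of $z^t$, and $B^{-1}\pz_h\le\langle z^t\rangle_h\le B\pz_h$ for $t\in[0,T]$. For $h\ge1$ define
\begin{equation}\label{lambda}
\lambda(t,z)=\frac{B\,\nu(t,z)}{\langle z^t\rangle_h},\qquad
\nu(t,z)=\px^{-\sigma}\left(\frac{1+16T^2}{2(1-\sigma)}\,x\cdot\xi+2t\px^2\right).
\end{equation}

\begin{Lemma}\label{escape}
For $t\in[0,T]$ we have $L\lambda\ge p-h$. Moreover $\lambda(t,\cdot)$ is a weight and, with $C$ independent of $t$ and $h$,
$$
|\lambda|\le C\px^{1-\sigma},\qquad|\nabla_x\lambda|\le C\px^{-\sigma},\qquad[\lambda]\le C,\qquad[\lambda]_\xi\le Ch^{1-\sigma-\kappa}.
$$
\end{Lemma}

\begin{proof}
We compute
\begin{align*}
L\big(\px^{-\sigma}x\cdot\xi\big)&=2\px^{-\sigma}\big(|\xi|^2-\sigma\px^{-2}(x\cdot\xi)^2\big)\ge2(1-\sigma)\px^{-\sigma}|\xi|^2,\\
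L\big(2t\px^{2-\sigma}\big)&=\px^{-\sigma}\big(2\px^2+4(2-\sigma)t\,x\cdot\xi\big)\ge\px^{-\sigma}\big(\px^2-16T^2|\xi|^2\big).
\end{align*}
Hence $L\nu\ge\px^{-\sigma}\pz^2$. Since $L$ annihilates the denominator of $\lambda$,
$$
L\lambda\ge\px^{-\sigma}\frac{\pz^2}{\pz+h}\ge\px^{-\sigma}(\pz-h)\ge p-h .
$$
Next, $|\nu|\le C\px p$, $|\nabla_x\nu|\le Cp$, $|\nabla_\xi\nu|\le C\px^{1-\sigma}$ and $|\nabla_z\langle z^t\rangle_h|\le B$. These give the bounds for $\lambda$ and $\nabla_x\lambda$, and also
$$
|\nabla_\xi\lambda|\le C\px^{1-\sigma}\pz_h^{-1}\le C\pz_h^{-\sigma}\le Ch^{1-\sigma-\kappa}\pxi^{\kappa-1}.
$$
As $-\sigma<\kappa-1$, the remaining bounds follow from \eqref{holder}, applied in $x$ and in $\xi$ separately.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec4}

Call a pair of weights $(\Psi_-,\Psi_+)$ \emph{admissible} if there are a weight $\Phi$ and constants $c,C>0$ such that
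\begin{equation}\label{adm}
\Psi_-(z)+c\px^{1/s}-C\le\Phi(z^t)\le\Psi_+(z)-c\px^{1/s}+C
\end{equation}
for all $t\in[0,T]$ and $z\in\R^{2n}$. The three parts of Theorem \ref{main} are special cases of the following result.

\begin{Prop}\label{general}
Let $(\Psi_-,\Psi_+)$ be admissible, $g\in X_{\Psi_+}$ and $f\in C([0,T];X_{\Psi_+})$. Then \eqref{CP} has a solution $u\in C([0,T];X_{\Psi_-})$, and
\begin{equation}\label{apriori}
\|u(t)\|^2_{\Psi_-}\le C\left(\|u(0)\|^2_{\Psi_+}+\int_0^t\|Pu(\tau)\|^2_{\Psi_+}\,d\tau\right),\qquad t\in[0,T].
\end{equation}
It is the only solution in $\bigcup_{\ell\in\R}C([0,T];Y_\ell)$.
\end{Prop}

\begin{proof}
\textbf{Step 1: the energy estimate.} We prove \eqref{apriori} for all $u\in C^1([0,T];Y_\ell)$, where $\ell$ is any real number with $\Psi_+\le(\ell-1)\pz^\kappa$.

Let $M\ge1$, to be fixed below. By Lemma \ref{escape} we can choose $h=h(M)$ so that $M[\lambda]_\xi\le1$ on $[0,T]$. Set
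$$
\Lambda(t,z)=\Phi(z^t)-M\lambda(t,z),\qquad V=e^\Lambda Wu .
$$
Since $|\lambda|\le C\px^{1-\sigma}$ and $1-\sigma<1/s$, condition \eqref{adm} gives
\begin{equation}\label{sandwich}
\Psi_--C_M\le\Lambda\le\Psi_++C_M .
\end{equation}
Here and below $C_M$ denotes constants which may depend on $M$. The derivatives $\partial_t\Lambda$ and $\nabla_x\Lambda$ are continuous and $O(\pz)$. By the choice of $\ell$, \eqref{der} and \eqref{w1}, we thus have $V\in C^1([0,T];L^2)$ and $\pz^kV,\ \pz^k\nabla_xV\in L^2$ for every $k$. We may therefore multiply $WPu=\partial_tWu+WQu$ by $e^\Lambda\overline V$, insert \eqref{WQ}, take real parts and integrate by parts in $x$. The result is
\begin{equation}\label{identity}
\begin{split}
\frac12\frac d{dt}\|V\|^2={}&\int\Big(L\Lambda+\Re a\cdot\nabla_x\Lambda+\frac12\dv\Re a\Big)|V|^2\,dz\\
&+\Re\int e^\Lambda\big(WPu-p\,W_{\mu\varphi}u-W_\psi u\big)\overline V\,dz .
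\end{split}
\end{equation}

We estimate the terms in turn. By Lemma \ref{escape},
$$
L\Lambda=-ML\lambda\le-Mp+Mh .
$$
With $C_1$ independent of $M$,
$$
|\Re a\cdot\nabla_x\Lambda|\le C_1\px^{1-\sigma}\big(1+M\px^{-\sigma}\big)\le2C_1p+C_1M^{1/\sigma},
$$
as one sees by separating the cases $\px^\sigma\ge M$ and $\px^\sigma<M$. The function $\dv\Re a$ is bounded. By \eqref{w1}, $\|e^\Lambda W_\psi u\|\le C_M\|V\|$. Finally,
$$
\big[\Lambda+\tfrac12\log p\big]_\xi\le B[\Phi]+1+\tfrac12[\log p],
$$
and this bound does not involve $M$. The Cauchy-Schwarz inequality and \eqref{w2}, with the weight $\Lambda+\frac12\log p$, give
$$
\int p\,e^\Lambda|W_{\mu\varphi}u|\,|V|\,dz\le C_2\int p|V|^2\,dz
$$
with $C_2$ \emph{independent of $M$}.

Now fix $M=1+2C_1+C_2$. The terms containing $p$ have a nonpositive sum, and \eqref{identity} yields
$$
\frac d{dt}\|V\|^2\le C\|V\|^2+\|e^\Lambda WPu\|^2 .
$$
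Gronwall's lemma and \eqref{sandwich} give \eqref{apriori}.

\smallskip
\textbf{Step 2: uniqueness.} Given $\ell>0$, put $\ell'=B^2(\ell+2)+1$. The pair $(-\ell'\pz^\kappa,-(\ell+1)\pz^\kappa)$ is admissible, with $\Phi=-B(\ell+2)\pz^\kappa$. By Step 1, every $u\in C^1([0,T];Y_{-\ell})$ satisfies
\begin{equation}\label{rough}
\|u(t)\|^2_{Y_{-\ell'}}\le C\left(\|u(0)\|^2_{Y_{-\ell}}+\int_0^t\|Pu(\tau)\|^2_{Y_{-\ell}}\,d\tau\right).
\end{equation}
A solution in $C([0,T];Y_{1-\ell})$ with $f=0$, $g=0$ belongs to $C^1([0,T];Y_{-\ell})$ by Lemma \ref{transport}, so it vanishes. Since $\ell$ is arbitrarily large, uniqueness follows.

\smallskip
\textbf{Step 3: existence for regular data.} We use the usual duality argument, with $\ell,\ell'$ as in Step 2. Complex conjugation and the change $t\mapsto T-t$ turn $P^*=-\partial_t+Q(t)^*$ into an operator of the form \eqref{P}. Its coefficients are $-a$ and $b-\dv a$, evaluated at time $T-t$, and they satisfy \eqref{hyp}. Conjugation preserves the norms of the spaces $Y_k$. So \eqref{rough} gives
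$$
\sup_t\|v(t)\|^2_{Y_{-\ell'}}\le C\int_0^T\|P^*v\|^2_{Y_{-\ell}}\,dt
$$
for all $v$ in the span of the functions $\zeta(t)w$, with $w\in\cG$, $\zeta\in C^1[0,T]$ and $\zeta(T)=0$.

Let $g\in Y_{\ell'}$ and $f\in C([0,T];Y_{\ell'})$. By this inequality and \eqref{moyal}, the antilinear functional
$$
WP^*v\longmapsto(g,v(0))+\int_0^T(f,v)\,dt
$$
is well defined and bounded on a subspace of $L^2(0,T;L^2_{-\ell\pz^\kappa})$. By the Riesz theorem it equals $\iint F\,\overline{WP^*v}\,dz\,dt$ for some $F\in L^2(0,T;L^2_{\ell\pz^\kappa})$. Then $u=W^*F\in L^2(0,T;Y_\ell)$ satisfies
$$
\int_0^T(u,P^*v)\,dt=(g,v(0))+\int_0^T(f,v)\,dt .
$$
This says that $-\int_0^T\zeta'u\,dt=\zeta(0)g+\int_0^T\zeta\,(f-Qu)\,dt$ in $Y_{\ell-1}$, for all $\zeta$ as above. Hence $u(t)=g+\int_0^t(f-Qu)\,d\tau$, after a change on a null set of times. Thus $u\in C([0,T];Y_{\ell-1})$, and then $u\in C^1([0,T];Y_{\ell-2})$ by Lemma \ref{transport}.

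\smallskip
\textbf{Step 4: general data.} Fix $\ell>0$ with $\Psi_+\le(\ell-3)\pz^\kappa$. With $J_k$ as in \eqref{J}, Step 3 gives solutions $u_k\in C^1([0,T];Y_{\ell-2})$ with data $J_kg$ and $J_kf$. These data converge to $g$ in $X_{\Psi_+}$ and to $f$ in $L^2(0,T;X_{\Psi_+})$. Step 1 applies to $u_k$ and to $u_k-u_j$, so $u_k$ converges in $C([0,T];X_{\Psi_-})$. By Lemma \ref{transport} the limit solves \eqref{CP}, and it satisfies \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lift} and Proposition \ref{general}, the problem is solvable from $\rho$ to $\rho'$ whenever $(\omega_{\rho'},\omega_\rho)$ is admissible.

For (i) take $\Phi=\rho_1\pxi^{1/\theta}+m_1\log\pxi$. Then $\Phi(z^t)=\Phi(z)$, and \eqref{adm} holds for $0<c<\min\{\rho_2,\bar\delta-\rho_2\}$.

For (ii) and (iii) take $\Phi=\omega_r$ with $r\in\R^2$. By \eqref{holder} with $\alpha=1/s$,
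$$
|\omega_r(z^t)-\omega_r(z)|\le K\pxi^{1/s},
$$
where $K>0$ depends only on $r_2,m_2,s,T$. Hence $(\omega_{r-d},\omega_{r+d})$ is admissible for all $d_1,d_2>0$ if $\theta<s$, and for $d_1\ge K$, $d_2>0$ if $\theta\le s$. To obtain (ii), choose $d=(\varepsilon/2,\varepsilon/2)$ and $r=\rho-d$. To obtain (iii), first choose $r_2=\rho_2'+1$, which determines $K$. Then take $d=(K,1)$, $r_1=\rho_1'+K$ and $\rho=r+d$.
\end{proof}

\section{Examples and concluding remarks}\label{sec5}

All the restrictions in Theorem \ref{main} are forced by Gaussian packets which reach the origin from far away, or leave it at high speed.

\begin{Ex}\label{packet}
For $c\in\R$ let $\phi(x)=c\px^{1-\sigma}$. The operator
$$
P_c=e^{-\phi}(\partial_t-i\Delta)e^{\phi}=\partial_t-i\Delta-2i\nabla\phi\cdot\nabla-i\big(\Delta\phi+|\nabla\phi|^2\big)
$$
satisfies \eqref{hyp}, and $P_0$ is the free operator. Let $\gamma(t)=e^{it\Delta}e^{-|\cdot|^2}$, which is a Gaussian for every $t$. For any $(x,\xi)\in\R^{2n}$ the function
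$$
u(t)=e^{it|\xi|^2}e^{-\phi}\,\pi(x+2t\xi,\xi)\gamma(t)
$$
belongs to $C([0,T];X_\phi)$ and solves $P_cu=0$. For a fixed nonzero $v\in\cG$ and a weight $\Psi$, formulas \eqref{der} and \eqref{decay} show that $\|\pi(z)v\|_\Psi$ is comparable to $e^{\Psi(z)}$, uniformly in $z$. By Lemma \ref{lift}, for $t=0$ and $t=T$,
$$
\log\|u(t)\|_\Psi=\Psi(x+2t\xi,\xi)-\phi(x+2t\xi)+O(1).
$$
Suppose that all these solutions satisfy
\begin{equation}\label{test}
\|u(T)\|_{\omega_{\rho'}}\le C\|u(0)\|_{\omega_\rho}.
\end{equation}
Write $R=\langle2T\xi\rangle$. The choices $x=-2T\xi$ and $x=0$ give, for all $\xi\in\R^n$,
\begin{align}
(\rho_1'-\rho_1)\pxi^{1/\theta}&\le\rho_2R^{1/s}-cR^{1-\sigma}+m_2\log R+C,\label{in}\\
(\rho_1'-\rho_1)\pxi^{1/\theta}&\le-\rho_2'R^{1/s}+cR^{1-\sigma}-m_2\log R+C.\label{out}
\end{align}
\end{Ex}

\begin{proof}[Proof of Theorem \ref{sharp}]
We first show that existence alone implies \eqref{test}. Let $H$ be $H^m_\rho$ or the Fr\'echet space $\widetilde\Sigma^\theta_s$. Proposition \ref{general}, applied to $P_c$ and to a pair as in Step 2, defines a continuous map $S:g\mapsto u(T)$ from $H$ into some $Y_{-\ell'}$. Suppose that every $g\in H$ has a solution in $C([0,T];H^m_{\rho'})$ for some $\rho'$ in a given countable set $\mathcal R$. By uniqueness, the sets
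$$
\{g\in H:\|Sg\|_{\omega_{\rho'}}\le j\},\qquad\rho'\in\mathcal R,\ j\in\N,
$$
cover $H$. They are convex, symmetric and, by Fatou's lemma, closed. By Baire's theorem one of them is a neighborhood of $0$. So \eqref{test} holds for some $\rho'\in\mathcal R$, and for some $\rho$ when $H=\widetilde\Sigma^\theta_s$. It remains to contradict \eqref{in} or \eqref{out} as $|\xi|\to\infty$.

(i) If $\rho_2\le0$, take $\mathcal R=\{(\rho_1,-k):k\in\N\}$. Then \eqref{in} fails with $c=1$, and also with $c=0$ if $\rho_2<0$. If $\rho_2>0$, take $\mathcal R=\{(\rho_1,0)\}$. Then \eqref{out} fails with $c=-1$.

(ii) Take $c=0$, $\rho=(1,-(2T)^{-1/s})$ and $\mathcal R=\{(1/k,-k):k\ge1\}$. Then \eqref{in} gives $k^{-1}\pxi^{1/\theta}\le\pxi^{1/\theta}-|\xi|^{1/s}+O(\log|\xi|)$, which is false for $\theta\ge s$.

(iii) Take $c=0$, $H=\widetilde\Sigma^\theta_s$ and $\mathcal R=\{(1,1)\}$. If $\theta>s$, then \eqref{out} fails for every $\rho$.
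\end{proof}

\begin{Rem}
The solutions in Example \ref{packet} are Schwartz functions. So the failure of \eqref{enest} does not depend on whether $H^m_\rho$ is defined inside $\mathscr S'$ or inside $\cG'$.

The restriction $\rho_2>0$ can also be located in \cite[Section 4]{AC}. In the notation used there, the estimate for the conjugated operator is applied with decay index $\rho_2-\delta$. Absorbing the resulting first order term requires $M>C+|\rho_2-\delta|/s$, whereas the continuity of the change of variable is used with $\delta>C(\Lambda)\ge Ms$. These two conditions are incompatible when $\rho_2\le0$.
\end{Rem}

\end{document}
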